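# Countermeasure against detector blinding with an arbitrarily small threshold shift and a tight estimate of imposed clicks

Claude

*Autonomous unpublished manuscript*

## Abstract

Random switching of the gate voltage of a single-photon avalanche diode (SPAD) is known to limit key leakage under a detector blinding attack if it moves the blinded click threshold by at least 3 dB. The shifts reported for continuous-wave blinding under this switching are smaller. We prove that any known nonzero shift is sufficient, provided that the users choose among enough bases and compare their errors at the two gate levels. The fraction of imposed clicks is then at most a loss-independent multiple of the error rate, and an explicit attack shows that the multiple is optimal over a range of detector parameters. Within a stated detector model, we obtain a composable finite-size decoy-state key, secure against coherent attacks, for receivers with one or two SPADs. With two bases, a shift above 3 dB and 1% error, the asymptotic key per click is about 99% of its unattacked value. The earlier estimate gives 82% for two SPADs and no key for one.

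## I. Introduction

Quantum key distribution (QKD) is secure only if the devices behave as the proof assumes. In the detector blinding attack (DBA), an eavesdropper, Eve, uses continuous-wave (CW) or pulsed light to drive Bob's SPADs into the linear mode [1, 2]. A blinded SPAD clicks only above an energy threshold. Eve can then measure Alice's states and resend bright pulses that Bob registers only when his basis agrees with hers.

Measurement-device-independent QKD removes this problem by changing the architecture [3]. Other defenses add a light source inside the receiver [4], a multi-pixel detector [5], a polarization randomizer [6] or a switched 3 dB attenuator [7]. Recent proofs for imperfect detectors cover efficiencies and dark counts within characterized ranges [8, 9], but give no key under complete blinding [10]. Some assumption on the detectors is needed, since a fully untrusted receiver with a fixed set of bases is insecure at high loss [11].

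The least invasive option is to vary the detector efficiency electrically. Lim et al. analyzed it assuming that the blinded response does not depend on the setting [12]. Huang et al. found that it does, and used this dependence to defeat the countermeasure [13]. Melkonian et al. then observed that a large dependence helps the legitimate users [14]. If the click curves at the default and reduced gates are separated by 3 dB, Eve causes double clicks or errors. They measured about 13 dB under pulsed DBA, but less than 3 dB under CW DBA, which their method therefore does not cover. Their leakage estimate concerns intercept-resend strategies and grows as the square root of the number of double clicks or errors.

Here we treat the whole range between zero shift and 3 dB, and we improve the estimate above 3 dB. A pulse that fires a SPAD at the reduced gate for some arc of Bob's phases must fire it at the default gate over a wider arc. Eve cannot make all these clicks agree with Alice's photon, so she produces errors. We turn this observation into an operator inequality valid for arbitrary quantum light, and then into a security proof. No optical components are added.

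Several ingredients are known. We use the random assignment of bit values to detectors [15], tagging [16] and decoy states [17]. Error rates at two receiver settings were compared in [7]. Arcs of click directions appear in threshold models of Bell tests [18], and many settings are used against loss in steering tests [19].

## II. Receiver setup

### A. Optics and detectors

Let $|\theta\rangle=\cos\frac\theta2|0\rangle+\sin\frac\theta2|1\rangle$ and
$$\Pi_\theta=|\theta\rangle\langle\theta|=\tfrac12(I+\sigma_\theta),\qquad \sigma_\theta=\sigma_z\cos\theta+\sigma_x\sin\theta .$$
Up to a fixed change of basis, $\theta$ is the usual encoding phase. The users work with $M\ge2$ bases, that is, with the set $\Theta$ of $2M$ multiples of $\pi/M$. The case $M=2$ is BB84.

When Bob applies the phase $\theta$, detector 0 receives the mode $|\theta\rangle$. Detector 1, if present, receives $|\theta+\pi\rangle$. If $N$ photons enter during the gate, in any temporal or spectral modes, the number reaching detector 0 is $\hat n_\theta=\sum_{i=1}^N\Pi_\theta^{(i)}$. The modulators are ideal and do not leak their settings.

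A detector that receives $n$ photons clicks with probability $f_1(n)$ at the default gate and $f_2(n)$ at the reduced gate. In each round, before Bob makes his choices, Eve puts each detector into a state of one of three types.

- **Geiger:** $f_2(n)=1-(1-\eta)^n$ with any $\eta\in[0,1]$, and $f_1\ge f_2$.
- **Spontaneous:** $f_1=f_2=1$.
- **Blinded:** $f_2(n)=0$ for $n<n_0$, and
$$f_1(n')\ge f_2(n)\quad\text{whenever } n'\ge n/r_0. \tag{1}$$

Only $n_0\ge2$ and the shift $r_0>1$ need to be known. Condition (1) allows the two click curves to overlap. The 3 dB separation required in [14] implies it with $r_0=2$.

Eve may send any quantum state and may treat the two detectors differently. After each round we tell her the gate level, the photon numbers at both ports and the clicks. Dark counts are mixtures of the first two types. Efficiency mismatch, dead time and afterpulsing are included as long as the resulting states are mixtures of the listed types.

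To allow for shot noise, we work with a slightly smaller shift $r>1$. Put
$$c=r^{-1/2},\qquad c_0=(r_0^{-1}+n_0^{-1})^{1/2},\qquad \varepsilon_0=e^{-n_0(c-c_0)^2/4}, \tag{2}$$
and require $c>c_0$. The trigger energies in [13] exceed $10^6$ photons. For $n_0=10^6$, taking $r_0$ at 0.6 dB and $r$ at 0.5 dB gives $\varepsilon_0<10^{-12}$.

### B. Protocol

1. Alice sends a phase-randomized coherent pulse of intensity $k\in\{\mu,\nu,0\}$, $\mu>\nu>0$, chosen with probability $p_k$. Its mode is $|a\rangle$, where $a=\beta+\pi z$ is uniform in $\Theta$. Here $\beta\in[0,\pi)$ is her basis and $z$ is her bit.
2. Bob applies a uniform phase $\theta=\beta'+\pi b\in\Theta$. With probability $\alpha$ each, the round is a default-gate test or a reduced-gate test. Otherwise it is a key round, which uses the reduced gate.
3. After $N_{\rm tot}$ rounds they announce the intensities, bases, round types and clicks, together with the full phases of the test rounds.
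4. A test round with $\beta=\beta'$ is an *error* if a detector receiving the mode $|a+\pi\rangle$ has clicked. Double clicks therefore count as errors.
5. A key round is *kept* if there is a click and $\beta-\beta' \bmod \pi$ lies in a fixed set $\Lambda$. We write $q=|\Lambda|/M$. Alice's kept bits form the raw key.

## III. Results

Consider the rounds in which Alice emits one photon, and average all probabilities over the session. Let $Y$ and $\rho Y$ be the click probabilities at the reduced and default gates. Let $e_2Y$ and $e_1\rho Y$ be the corresponding error probabilities for matching bases. Let $\Delta Y$ be the probability that a blinded detector clicks at the reduced gate, so that $\Delta$ is the fraction of imposed clicks.

For a weight $s\ge1$, the test statistic is
$$x_s=e_2+s(\rho e_1-e_2). \tag{3}$$

Define
$$v(w)=2\arccos\!\big(c\cos\tfrac w2\big),\qquad G(w)=w-\sin w,\qquad 0\le w\le\pi. \tag{4}$$
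For an angle $\varphi$, let $S_2$ and $S_1$ be the sets of phases in $\Theta$ within circular distance $w$ and $v(w)$ of $\varphi$, respectively. Let $\kappa_M$ be the largest number such that, for all $\varphi$ and $w$,
$$s\sum_{\theta\in S_1}\Pi_{\theta+\pi}-(s-1)\sum_{\theta\in S_2}\Pi_{\theta+\pi}\;\ge\;\kappa_M|S_2|\,I. \tag{5}$$
This involves finitely many $2\times2$ matrices. Taking $w=\pi$ shows that $\kappa_M\le\frac12$.

**Theorem 1.** *For every attack allowed in Section II,*
$$\kappa_M\,\Delta\le x_s+2s\varepsilon_0/Y. \tag{6}$$
*The constant has the following properties.*

*(a) If $r\ge\sec^2(\pi/2M)$, then $\kappa_M\ge\sin^2(\pi/4M)$. Otherwise $\kappa_M=0$.*

*(b) We have $\kappa_M\ge\kappa_\infty\big[1-\frac{4\pi s}{M\,G(v(0))}\big]$, where*
$$\kappa_\infty=\min_{0<w\le\pi}\frac{sG(v(w))-(s-1)G(w)}{2w}\;\ge\;\min\{\tfrac12,\;s(1-c)\}. \tag{7}$$

Inequality (6) is proved in Section IV, and parts (a) and (b) in Appendix A.

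Part (a) shows that the 3 dB condition comes from using two bases. Three bases need 1.25 dB, four need 0.69 dB, and eight need 0.17 dB.

For $r\le4$, we can choose $s=1/[2(1-c)]$ in part (b). For many bases and negligible $\varepsilon_0$, this gives
$$\Delta\;\le\;2e_2+\frac{\rho e_1-e_2}{1-r^{-1/2}}. \tag{8}$$
The channel loss does not appear, and only the *excess* of errors at the default gate is divided by the small shift. For example, suppose that lowering the gate acts as a weak attenuator, so that $\rho=r$ and $e_1=e_2=e$. Then $\Delta\le(2+r+\sqrt r)\,e$, which tends to $4e$ as the shift vanishes.

## IV. Theoretical analysis of the SPAD response

We describe a single-photon emission by the state $(|00\rangle+|11\rangle)/\sqrt2$ of a qubit held by Alice and the photon. Alice prepares $|a\rangle$ by projecting her qubit on $|a\rangle$. Bob's measurement commutes with the total photon number, so we fix $N$ as well as the detector states.

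Write $\langle\cdot\rangle$ for the average over $\theta\in\Theta$. For detector $d$, define
$$F_d=\big\langle I\otimes f_{2,d}(\hat n_\theta)\big\rangle,\qquad E_{g,d}=\big\langle\Pi_{\theta+\pi}\otimes f_{g,d}(\hat n_\theta)\big\rangle,\qquad W_d=sE_{1,d}-(s-1)E_{2,d}. \tag{9}$$
Here $F_d$ describes a reduced-gate click, and $E_{g,d}$ describes an error at gate $g$ given matching bases. Both detectors obey the same formulas, because $\Theta$ is invariant under a shift by $\pi$.

All three state types have $f_1\ge f_2$, so $W_d\ge E_{2,d}\ge0$. Put $W=\sum_dW_d$. The operator $F$ for at least one reduced-gate click satisfies $F\le I$ and $F\le\sum_dF_d$.

### A. Blinded detector

Eve's light may be entangled with Alice's qubit, and the operators $\hat n_\theta$ do not commute. We compare all of them with a single heterodyne measurement. A related comparison is used for energy tests in continuous-variable QKD [20].

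**Lemma 1.** *A blinded detector satisfies $W_d\ge\kappa_MF_d-s\varepsilon_0I$.*

*Proof.* First we reduce to sharp thresholds. The function $x\mapsto\max_{n\le x}f_2(n)$ is the distribution function of a random threshold $T\in[n_0,\infty]$. By (1),
$$f_2(n)\le\Pr[T\le n],\qquad f_1(n)\ge\Pr[T\le r_0n].$$
The operator $W_d-\kappa_MF_d$ is linear in $(f_1,f_2)$, increasing in $f_1$ and decreasing in $f_2$. It is therefore enough to treat $f_2=\mathbf 1[n\ge T]$ and $f_1=\mathbf 1[n\ge T/r_0]$ for a fixed finite $T\ge n_0$.

Decompose the $N$ encoding qubits into blocks of total spin $j$. Each block can be identified with the $2j$-photon space of two bosonic modes $b_0,b_1$. On it,
$$\hat n_\theta=m+b_\theta^\dagger b_\theta,\qquad m=\tfrac N2-j\ge0,\qquad b_\theta=b_0\cos\tfrac\theta2+b_1\sin\tfrac\theta2 .$$
Heterodyne both modes, with outcomes $z_0,z_1$, and set
$$u(\theta)=m+\big|z_0\cos\tfrac\theta2+z_1\sin\tfrac\theta2\big|^2 .$$
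This is a nonnegative trigonometric polynomial of degree one. Hence $u(\theta)=C+C'\cos^2\frac{\theta-\varphi}2$ for some $\varphi$ and some $C,C'\ge0$.

Fix $y>0$. If the set $\{\theta\in\Theta:u(\theta)\ge y\}$ is nonempty, it equals $S_2$, with $w$ the largest distance of its points from $\varphi$. Since $C\ge0$, the set $\{\theta\in\Theta:u(\theta)\ge y/r\}$ contains the corresponding $S_1$. Thus (5) holds for these two sets at every heterodyne outcome. It also holds trivially when the first set is empty.

Let $H_\theta(y)$ be the measurement operator of the event $u(\theta)\ge y$. Integrating over the outcomes gives
$$\Big\langle s\,\Pi_{\theta+\pi}\otimes H_\theta(y/r)-\big[(s-1)\Pi_{\theta+\pi}+\kappa_MI\big]\otimes H_\theta(y)\Big\rangle\ge0. \tag{10}$$

The operator $H_\theta(y)$ is a function of $\hat n_\theta$. For the eigenvalue $n$, the variable $u(\theta)-m$ has the gamma distribution with shape $n-m+1$. For shape $k$, the Chernoff exponent of the tail beyond $y$, on either side of the mean, is
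$$y-k-k\ln(y/k)\ge(\sqrt y-\sqrt k)^2 .$$
Adding $m$ to both arguments only decreases the last expression. So the tail of $u(\theta)$ beyond $y$ has probability at most $\exp[-(\sqrt y-\sqrt{n+1})^2]$.

Choose $y=\xi^2T$ with $\xi=(1+c_0)/(1+c)$. Then $1-\xi=\xi c-c_0\ge(c-c_0)/2$. Also, $n<T/r_0$ implies $n+1<c_0^2T$. The tail bound gives
$$\mathbf 1[\hat n_\theta\ge T]\le H_\theta(y)+\varepsilon_0I,\qquad \mathbf 1[\hat n_\theta\ge T/r_0]\ge H_\theta(y/r)-\varepsilon_0I .$$
Insert these in (10). Since $\langle\Pi_{\theta+\pi}\rangle=I/2$, the total correction is $(s-\frac12+\kappa_M)\varepsilon_0\le s\varepsilon_0$. ∎

Sum Lemma 1 over the blinded detectors, and use $W_d\ge0$ for the others. The mean of $W$ over the session is $x_sY$, so this proves (6).

### B. Geiger detector

**Lemma 2.** *If $N\ge2$, a Geiger detector satisfies $W_d\ge\sin^2(\pi/8)\,F_d$.*

*Proof.* It suffices to prove this for $E_{2,d}$. Mark each photon as active with probability $\eta$, independently. The detector clicks if an active photon reaches it. We condition on the number $k$ of active photons. The case $k=0$ is trivial.

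For $k=1$, we have $F_d=I/2$ and $E_{2,d}=\frac1{2N}\sum_i\mathsf P_i$. Here $\mathsf P_i$ is the operator
$$\mathsf P=\big\langle\tfrac12(I-\sigma_\theta\otimes\sigma_\theta)\big\rangle=\tfrac12I-\tfrac14(\sigma_z\otimes\sigma_z+\sigma_x\otimes\sigma_x) \tag{11}$$
acting on Alice's qubit and photon $i$. For $i\ne i'$, the operators $\sigma_z\otimes\sigma_z^{(i)}$ and $\sigma_x\otimes\sigma_x^{(i')}$ anticommute, so their sum has norm $\sqrt2$. Therefore
$$\tfrac12(\mathsf P_i+\mathsf P_{i'})\ge\big(\tfrac12-\tfrac{\sqrt2}4\big)I=\sin^2(\pi/8)\,I,$$
which is the phase-covariant cloning bound [21]. Averaging over pairs proves this case.

For $k\ge2$, put $J_k=\langle\Pi_\theta^{\otimes k}\rangle$. On Alice's qubit and the active photons,
$$E_{2,d}=\tfrac12I-J_{k+1},\qquad F_d=I-I\otimes J_k\le I-J_{k+1}.$$
In the $\sigma_y$ basis, averaging over $2M\ge4$ phases removes the coherences between different Hamming weights of three qubits. So the nonzero eigenvalues of $J_3$ are $\binom3l/8$, and $\|J_{k+1}\|\le\|J_3\|=3/8$. It follows that
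$$E_{2,d}-\tfrac15F_d\ge\tfrac3{10}I-\tfrac45J_{k+1}\ge0 .$$
Since $\frac15>\sin^2(\pi/8)$, the lemma follows. ∎

### C. Whole receiver

Call a round *clean* if Alice emits one photon, $N=1$, and no detector is in the spontaneous state. Put
$$\kappa=\min\{\kappa_M,\ \sin^2(\pi/8)\}. \tag{12}$$
In a clean round, let $\bar\eta=\frac12\sum_df_{2,d}(1)$. Then (9) gives
$$F=\bar\eta I,\qquad W\ge\bar\eta\,\mathsf P. \tag{13}$$
In every other round with a single-photon emission,
$$W\ge\kappa F-2s\varepsilon_0I. \tag{14}$$
Indeed, a spontaneous detector gives $W\ge I/2$. Without one, $N=0$ gives $F=0$, and $N\ge2$ is covered by the two lemmas.

## V. Estimation of the secure key

### A. Finite session

Assume $\kappa>0$. Choose $t\in(0,\frac12)$ such that
$$A=\log_2(2-2t),\qquad B=\log_2\frac{1-t}t \qquad\text{satisfy}\qquad A\le\kappa B. \tag{15}$$
This means $t\le t_\kappa$, where $t_\kappa<\kappa$ solves $-\kappa\log_2t-(1-\kappa)\log_2(1-t)=1$.

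Let $P_l=\sum_kp_ke^{-k}k^l/l!$ be the probability of emitting $l$ photons. We write the decoy bounds of [17] as weights:
$$\gamma_\mu=-\frac{P_1\nu e^{\mu}}{\mu(\mu-\nu)p_\mu},\qquad \gamma_\nu=\frac{P_1\mu e^{\nu}}{\nu(\mu-\nu)p_\nu},\qquad \gamma_0=-\frac{P_1(\mu+\nu)}{\mu\nu p_0},$$
$$\gamma'_\mu=0,\qquad \gamma'_\nu=\frac{P_1e^\nu}{\nu p_\nu},\qquad \gamma'_0=-\frac{P_1}{\nu p_0}.$$
By Bayes' rule, both weights have zero mean given $l=0$. For $l\ge1$,
$$\mathbb E[\gamma\,|\,l]=\frac{P_1}{l!P_l}\,\frac{\mu\nu(\nu^{l-2}-\mu^{l-2})}{\mu-\nu},\qquad \mathbb E[\gamma'\,|\,l]=\frac{P_1\nu^{l-1}}{l!P_l}. \tag{16}$$
Both means equal 1 for $l=1$. For $l\ge2$, the first is nonpositive and the second is nonnegative.

In round $i$, let $k_i$ be the intensity and let $K_i$ indicate that the round is kept. Let $V_i$ equal $s$ for a default-gate error, $-(s-1)$ for a reduced-gate error, and 0 otherwise. Define the observed score
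$$o_i=A\gamma_{k_i}K_i-B\Gamma\gamma'_{k_i}V_i,\qquad \Gamma=(1-2\alpha)qM/\alpha .$$
Fix $\lambda>0$ such that $\lambda(|o_i|+B)\le\frac12$ for every possible score, and put
$$\hat H=\sum_io_i-\lambda\sum_i(|o_i|+BK_i)^2-\frac{\ln(1/\varepsilon)}\lambda-2sB\varepsilon_0N_{\rm tot}. \tag{17}$$

All parameters, including a threshold $H$, are fixed before the session. The users abort unless $\hat H\ge H$. Alice then sends an $L_{\rm EC}$-bit syndrome, and they verify error correction with a two-universal hash of $\lceil\log_2(1/\varepsilon_{\rm cor})\rceil$ bits. Finally, they apply two-universal privacy amplification.

**Theorem 2.** *Against every coherent attack allowed in Section II, a key of length*
$$\ell\le H-L_{\rm EC}-\Big\lceil\log_2\frac1{\varepsilon_{\rm cor}}\Big\rceil-1-2\log_2\frac1{2\varepsilon_{\rm PA}} \tag{18}$$
*is $\varepsilon_{\rm cor}$-correct and $(2\sqrt\varepsilon+\varepsilon_{\rm PA})$-secret.*

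*Proof.* Correctness follows from the verification hash. For secrecy we use three standard facts [22].

- If $U$ qubits are measured in one of two conjugate product bases, giving $Z$ or $X$, then $H^\delta_{\min}(Z|\mathrm{Eve})+H^\delta_{\max}(X|\mathrm{Bob})\ge U$.
- Revealing $L$ classical bits lowers $H^\delta_{\min}$ by at most $L$.
- Hashing to $\ell$ bits leaves a trace distance of at most $2\delta+\frac12 2^{-(H^\delta_{\min}-\ell)/2}$ from an ideal key.

*Step 1: virtual protocol.* In a clean round, the photon leaves by port $d$, and Bob's outcome in the basis $\beta'$ is $y=b\oplus d$. Since $b$ is uniform, the pair $(d,y)$ has the measurement operator $\frac12\Pi_{\beta'+\pi y}$. So the port is a fair coin, independent of the photon's state.

The clicks and everything told to Eve can therefore be generated without measuring the photon. In clean kept rounds, both qubits can be left unmeasured until the end.

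In the virtual protocol, these two qubits are instead measured in the basis $\beta+\pi/2$. Let $U_i$ indicate a clean kept round. Let $D_i$ indicate that the round is clean and kept and that the two virtual outcomes differ. Averaged over $\beta$, the operator for such a disagreement is $\mathsf P$. The virtual measurements commute with all later operations, so we may perform them in round $i$.

*Step 2: one round.* Put $\zeta_i=o_i-(AU_i-BD_i)$. Condition on all emitted photon numbers, on the earlier rounds, and on $N$ and the detector states in round $i$. The intensity $k_i$ is then independent of the rest of round $i$, so (16) applies.

If $l\ne1$, then $U_i=D_i=0$. Also $\mathbb EV_i\ge0$, because $sf_1-(s-1)f_2\ge0$. Hence $\mathbb E\zeta_i\le0$.

If $l=1$, the joint state $\omega$ of Alice's qubit and Bob's input is independent of their settings. With $q'=(1-2\alpha)q$,
$$\mathbb EK_i=q'\operatorname{tr}\omega F,\qquad \Gamma\,\mathbb EV_i=q'\operatorname{tr}\omega W .$$
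In a clean round, $U_i=K_i$ and $\mathbb ED_i=q'\bar\eta\operatorname{tr}\omega\mathsf P$, so (13) gives $\mathbb E\zeta_i\le0$. In any other round, (14) and (15) give
$$\mathbb E\zeta_i=q'\operatorname{tr}\omega(AF-BW)\le2sB\varepsilon_0 .$$
Thus $\mathbb E\zeta_i\le2sB\varepsilon_0$ in all cases.

*Step 3: concentration.* We use $e^{x-x^2}\le1+x$ for $|x|\le\frac12$, as in [23]. It shows that the partial products of $\exp(\lambda\zeta_i-\lambda^2\zeta_i^2-2sB\varepsilon_0\lambda)$ form a supermartingale. Moreover, $|\zeta_i|\le|o_i|+BK_i$. With $U=\sum_iU_i$ and $D=\sum_iD_i$, Markov's inequality gives
$$\Pr[AU-BD<\hat H]\le\varepsilon. \tag{19}$$

*Step 4: secrecy.* We argue conditionally on the record, as in [8]. Give Eve the record $\mathcal C$ of all classical variables except the bits $z,b,y$ of the clean kept rounds and the virtual outcomes. It has the same distribution in the real and virtual protocols, and it determines $U$ and $\hat H$.

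For an accepted record, let $\delta_{\mathcal C}^2=\Pr[AU-BD<H\,|\,\mathcal C]$. For a rejected record, put $\delta_{\mathcal C}=0$. By (19), $\mathbb E\delta_{\mathcal C}\le\sqrt\varepsilon$.

Summing over the disagreement patterns $\mathbf d\in\{0,1\}^U$,
$$\sum_{\mathbf d}2^{AU-B|\mathbf d|}=2^U\sum_{\mathbf d}t^{|\mathbf d|}(1-t)^{U-|\mathbf d|}=2^U .$$
So at most $2^{U-H}$ patterns satisfy $AU-B|\mathbf d|\ge H$. For an accepted record with $\delta_{\mathcal C}<1$, restricting to these patterns gives $H^{\delta_{\mathcal C}}_{\max}(X|\mathrm{Bob})\le U-H$. The uncertainty relation then gives $H^{\delta_{\mathcal C}}_{\min}(Z|\mathrm{Eve})\ge H$.

Subtract the syndrome, the verification hash and one bit for its result. By (18), the key is within $2\delta_{\mathcal C}+\varepsilon_{\rm PA}$ of ideal. This also holds trivially if $\delta_{\mathcal C}=1$. Averaging over $\mathcal C$ completes the proof. ∎

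Only rounds with a click contribute to the sums in (17). For fixed protocol probabilities and a suitable $\lambda$, the statistical penalty therefore scales as the square root of the number of clicks.

### B. Asymptotic rate and comparison

Let $N_{\rm tot}\to\infty$, and then $\alpha\to0$, $p_\mu\to1$ and $\nu\to0$. Optimizing $t$ and omitting the term $2sB\varepsilon_0$, we obtain the rate per pulse
$$R=q\Big\{\mu e^{-\mu}Y\big[1-h_\kappa(x_s)\big]-f_{\rm EC}Q_\mu h(E_\mu)\Big\}. \tag{20}$$
Here $Q_\mu$ is the signal gain at the reduced gate, $E_\mu$ is the error rate of the kept bits, $f_{\rm EC}$ is the error-correction inefficiency and $h$ is the binary entropy. The function
$$h_\kappa(x)=\inf_{0<t\le t_\kappa}\big[-x\log_2t-(1-x)\log_2(1-t)\big]$$
equals $h(x)$ up to $t_\kappa$ and follows its tangent beyond that point. For $\kappa=\sin^2(\pi/8)$, we have $t_\kappa\approx0.0093$.

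Thus, for small errors, (20) is the usual decoy-state formula with the single-photon error rate replaced by $x_s$. For every $r>1$ there is an $M$ for which the rate is positive at small error and linear in the transmittance.

Table I evaluates the closed formulas with the parameters of [14]: $\mu=0.6$, 1% misalignment, $f_{\rm EC}=1.2$ and $\rho=12.1/10.8$. We take high loss and neglect dark counts.

In the same regime, the optimized secure-bit fraction of [14] is $0.82$ for two SPADs. For one SPAD it is $0.96-0.35/\sqrt{\eta_{\rm tot}}$, where $\eta_{\rm tot}\le0.121$ is the overall efficiency. The latter is negative at every distance.

**Table I.** Secret bits per reduced-gate signal click, including sifting. Our rows hold for one or two SPADs. Finite $M$ uses $s=1$ and matching bases. The last two rows use $s=\sin^2(\pi/8)/(1-c)$ and keep basis differences up to $\pi/6$, so that $q=1/3$ and $E_\mu=0.032$.

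| Method | Shift $r$ | $x_s$ | $h_\kappa(x_s)$ | $R/Q_\mu$ |
|---|---|---|---|---|
| BB84 with trusted detectors | – | – | – | 0.204 |
| Ref. [14], two SPADs | ≥ 3 dB | – | – | 0.167 |
| Ref. [14], one SPAD | ≥ 3 dB | – | – | no key |
| Ref. [14] | < 3 dB | – | – | not applicable |
| Eq. (20), $M=2$ | 3 dB ($r=2$) | 0.0112 | 0.089 | 0.202 |
| Eq. (20), $M=3$ | 1.25 dB | 0.0112 | 0.167 | 0.120 |
| Eq. (20), $M=4$ | 0.69 dB | 0.0112 | 0.294 | 0.073 |
| Eq. (20), $M\to\infty$ | 0.5 dB | 0.0132 | 0.102 | 0.082 |
| Eq. (20), $M\to\infty$ | 0.1 dB | 0.0254 | 0.185 | 0.067 |

## VI. Optimal-attack scenario

We now show that Theorem 1 is tight. Consider a single-photon source and a channel that transmits with probability $\tau$ and flips $|a\rangle$ to $|a+\pi\rangle$ with probability $e$. The detectors have efficiencies $\eta_2$ and $\eta_1=\rho\eta_2$, with $\rho>1$, and no dark counts. We take the bright limit $n_0\to\infty$, in which $r\to r_0$ and $\varepsilon_0\to0$.

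Let $w_*$ be the unique solution of $G(v(w))=\rho\,G(w)$, and put
$$e_*=\frac12\Big(1-\frac{\sin w_*}{w_*}\Big). \tag{21}$$
Let $w_1$ be the minimizer in (7) for $s=1$, and put $\rho_{\max}=G(v(w_1))/G(w_1)$. This is about 2.6 at 3 dB and 4.1 at 1 dB. Appendix B shows that $w_*$ and $w_1$ are unique.

**Theorem 3.** *(i) Suppose $e\le e_*$ and $\tau(\eta_1+\pi\eta_2/2w_*)\le1$. Then an attack with $\Delta=e/e_*$ reproduces the click probability of each detector, for all phases of Alice and Bob and both gate levels.*

*(ii) If $\rho\le\rho_{\max}$, then $x_s/\kappa_\infty=e/e_*$ for some $s\ge1$. Hence the bound (6) converges to the value in (i) as $M\to\infty$.*

*Proof of (i).* Write $C=\cos^2\frac{\theta-a}2$, $w=w_*$ and $v=v(w_*)$. Without an attack, the detector receiving the mode $|\theta\rangle$ clicks at gate $g$ with probability
$$\tau\eta_g\big[(1-e)C+e(1-C)\big]. \tag{22}$$

With probability $p=\pi\tau\eta_2\Delta/(2w)$, Eve measures the photon with the operators $\Pi_\varphi\,d\varphi/\pi$. She blinds the detectors with sharp thresholds $T$ and $T/r$. She then sends a coherent pulse in the mode $|\varphi\rangle$ with mean photon number $T/\cos^2(w/2)$.

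As $T\to\infty$, the detector clicks for $|\theta-\varphi|<w$ at the reduced gate and for $|\theta-\varphi|<v$ at the default gate. These rounds contribute
$$\frac p\pi\big[(w+\sin w)\,C+G(w)(1-C)\big]$$
at the reduced gate, and the same expression with $v$ in place of $w$ at the default gate.

The coefficients of $1-C$ are $\tau\eta_2e$ and $\rho\tau\eta_2e$, as (22) requires. The coefficients of $C$ fall short by
$$\chi_2=\tau\eta_2(1-\Delta),\qquad \chi_1=\tau\eta_1(1-e)-p(v+\sin v)/\pi .$$
Since $\sin x/x$ decreases on $(0,\pi]$, the relation $G(v)=\rho G(w)$ implies $v+\sin v\le\rho(w+\sin w)$. Therefore
$$0\le\chi_2\le\rho\chi_2\le\chi_1\le\tau\eta_1\le1-p .$$
In the remaining rounds, Eve forwards the photon unchanged and selects the Geiger efficiencies $\chi_g/(1-p)$. These are allowed states, and they supply the missing terms. ∎

Part (ii) is proved in Appendix B.

For one SPAD, the attack reproduces all observable statistics. The same holds for two SPADs when $v(w_*)\le\pi/2$, since there are then no double clicks. In these cases, under the conditions of Theorem 3, no other choice of phases on the encoding circle and no other processing of the data can certify a smaller $\Delta$ in our model. At $e=e_*$, every reduced-gate click is imposed.

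## VII. Discussion

The results are theoretical, and the shifts in Table I are illustrative. An application requires condition (1) to be verified for every blinded state that Eve can reach.

Some lower bound on the shift is necessary. For fixed $\rho>1$ and any fixed $w>0$, the ratio $G(v(w))/G(w)$ tends to 1 as $r\to1$, so $e_*\to0$. The measured shift decreases with blinding power [14], so that power must still be limited. The limit no longer has to exclude CW blinding, however. It only has to preserve a known shift.

The model has three further restrictions.

- The shift must hold for every accepted arrival time. After-gate pulses, which barely feel the gate voltage [13], must therefore be rejected separately.
- The response depends on the total photon number in the gate, and the detector state does not depend on Bob's phase in the same round. For CW light, this assumes that the blinding level changes slowly compared with one modulation slot.
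- Superlinear responses to few photons [24] and clicks moved between time slots [25] are not covered.

Many bases also have a cost in sifting and test statistics, and a large $s$ increases the fluctuations. The convergence estimate in Theorem 1(b) is not optimized, and a design should use (5) directly. Our optimality statement concerns the fraction of imposed clicks. We do not claim that the rate (20) is the highest possible.

## VIII. Conclusions

Gate-voltage switching does not need a 3 dB separation of the blinded click curves. With $M$ bases, a shift just above $\sec^2(\pi/2M)$ is sufficient, so any known nonzero shift can be used. The fraction of imposed clicks is bounded linearly in the observed errors, independently of loss. For many bases and $\rho\le\rho_{\max}$, an explicit attack attains the bound. The same operator inequalities give a composable finite-size key against coherent attacks, for both one-SPAD and two-SPAD receivers.

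## Appendix A: Derivation of the bounds on $\kappa_M$

Write $\delta=\pi/M$. The function $v$ is increasing, and $v(w)\ge w$.

**Part (a).** The condition $r\ge\sec^2(\pi/2M)$ means $v(0)\ge\delta$. If it fails, take $\varphi\in\Theta$ and $w=0$. Then $S_1=S_2=\{\varphi\}$, the left side of (5) is singular, and $\kappa_M=0$.

Now suppose that it holds, and let $\theta\in S_2$. A neighbor of $\theta$ on the side of $\varphi$ lies within $\max\{w,\delta\}\le v(w)$ of $\varphi$. So $S_1$ consists of $j\ge\max\{2,|S_2|\}$ consecutive phases.

The left side of (5) is at least $\sum_{S_1}\Pi_{\theta+\pi}$, whose smaller eigenvalue is
$$\frac j2\Big[1-\frac{\sin(j\delta/2)}{j\sin(\delta/2)}\Big].$$
The bracket increases with $j$ for $j\le2M$. At $j=2$ it equals $2\sin^2(\pi/4M)$, which proves (a).

**Part (b), convergence.** In any qubit state, the expectation of $\Pi_{\theta+\pi}$ lies in $[0,1]$, and its superlevel sets in $\theta$ are arcs. Two arcs intersect in at most two arcs. For each arc, $\delta$ times the number of grid points differs from the length by at most $\delta$. Hence $\delta\sum_{S_2}\Pi_{\theta+\pi}$ differs in norm by at most $2\delta$ from
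$$\int_{|\theta-\varphi|\le w}\Pi_{\theta+\pi}\,d\theta=wI-\sigma_\varphi\sin w,$$
and likewise for $S_1$ with $v=v(w)$.

So $\delta$ times the left side of (5) is at least $Z-(4s-2)\delta$, where
$$Z=\min_\pm\big[s(v\pm\sin v)-(s-1)(w\pm\sin w)\big].$$
Both functions $x\pm\sin x$ increase, so $Z\ge G(v(0))$. We also have $Z\ge2\kappa_\infty w$. For the minus sign this is the definition of $\kappa_\infty$. For the plus sign, the expression is at least $w$, and $\kappa_\infty\le\frac12$.

Consequently $\delta|S_2|\le2w+\delta\le(Z+\delta/2)/\kappa_\infty$. Dividing gives $\kappa_M\ge\kappa_\infty[1-4s\delta/G(v(0))]$. The bound is trivial when the bracket is negative.

**Part (b), closed form.** Put $y=\sin^2(w/2)$. From (4),
$$\frac d{dw}G(w)=2y,\qquad \frac d{dw}G(v(w))=2c\sqrt{y(1-c^2+c^2y)}. \tag{A1}$$
We claim that
$$G(v(w))-G(w)>2(1-c)\sin w\qquad(0\le w<\pi). \tag{A2}$$
Both sides vanish at $w=\pi$. By the arithmetic–geometric mean inequality, the derivative of their difference satisfies
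$$2c\sqrt{y(1-c^2+c^2y)}-2(2c-1)y-2(1-c)\le-(1-c)^2(2+c)(1-y).$$
This is negative for $w<\pi$, which proves (A2).

The numerator in (7) is therefore at least $w-\sin w+2s(1-c)\sin w$. This in turn is at least $w\min\{1,2s(1-c)\}$. ∎

## Appendix B: Choice of the optimal weight

By (A1), the ratio of the derivatives of $G(v(w))$ and $G(w)$ is $c\sqrt{c^2+(1-c^2)/y}$, which decreases with $w$. The ratio $G(v(w))/G(w)$ is the sum of $G(v(0))/G(w)$ and a weighted mean of this function over $[0,w]$. It therefore decreases strictly from $\infty$ to 1, and $w_*$ is unique.

Next we show that the minimizer $w_s$ in (7) is unique for each $s\ge1$. The minimizers are the zeros of
$$L(w)=sG(v(w))-(s-1)G(w)-2\kappa_\infty w\ge0 .$$
By (A1), $L'$ is strictly concave as a function of $y$, so it has at most two zeros. Two interior zeros of $L$ would give three zeros of $L'$, so there is at most one.

If $L(\pi)=0$, then $\kappa_\infty=\frac12$ and $L'(\pi)=1-2s(1-c)\le0$. But whenever $2s(1-c)\ge1$, inequality (A2) shows that $\pi$ is the only minimizer. This proves uniqueness.

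The function minimized in (7) is jointly continuous and diverges as $w\to0$, uniformly in $s\ge1$. Its unique minimizer is therefore continuous in $s$, and it runs from $w_1$ to $\pi$.

If $1<\rho\le\rho_{\max}$, then $w_*\in[w_1,\pi)$, so $w_*=w_s$ for some $s\ge1$. For this weight,
$$\kappa_\infty=\frac{[s\rho-(s-1)]\,G(w_*)}{2w_*}=[1+s(\rho-1)]\,e_* .$$
Since $x_s=[1+s(\rho-1)]\,e$, Theorem 3(ii) follows. ∎
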